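# Activation Requirements in Top-Down Approaches to Quantum Memory in Silicon

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine the yield of active, correctly placed donors that an implanted array needs for scalable storage of quantum information. Nearly complete activation is not required. For a square array with nearest-neighbor coupling, the critical yield is the site percolation threshold, about 59.3%. At any higher yield, an $L\times L$ array supports a surface code with a positive threshold for circuit-level noise, and with a logical error rate exponentially small in $L$. At any lower yield, no protocol achieves a lifetime longer than polynomial in $L$. The best earlier surface code theorem required a defect rate below $2\times10^{-6}$, assumed phenomenological noise, and gave a stretched exponential. We discuss consequences for dopant segregation and for implantation without ion detection. The results are theoretical and asymptotic.

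## INTRODUCTION

Donor spins in silicon have been studied as qubits since the proposal of Kane.<sup>1</sup> Park et al.<sup>2</sup> laid out a fabrication route based on single ion implantation and identified dopant loss as a central obstacle. They measured 80% activation for a 60 keV, $10^{11}\ \mathrm{cm^{-2}}$ phosphorus implant. At 15 keV and low dose they found much less, which they attributed to segregation to the SiO₂/Si interface. They regarded activation near 100% as a necessity. Single ion detection has since exceeded 99.8% confidence,<sup>3</sup> but a detected ion need not become a usable donor. A large array will have empty sites.

The surface code<sup>4</sup> can be adapted to such arrays by combining damaged parity checks into larger ones.<sup>5</sup> Nagayama et al.<sup>6</sup> found in simulations that 95% yield suffices for their circuits and that 80% does not. The scheme of Auger et al.<sup>7</sup> breaks down at about 14.5% missing qubits. Newer circuits improve performance at finite size,<sup>8</sup> and shuttling has been simulated on small arrays with up to 20% damage.<sup>9</sup>

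The strongest surface code theorem known to us is due to Strikis, Benjamin and Brown.<sup>10</sup> They alternate the two types of check around each hole, more slowly for larger holes, and so create space-time "shells". Their theorem has three restrictions: 1) the defect rate per unit cell is below $(3Q)^{-4}$ with $Q\ge9$, hence below $2\times10^{-6}$, 2) the noise is phenomenological, and 3) the failure probability at linear size $d$ is bounded only by $\exp(-\Omega(d^{\alpha}))$ for some $\alpha>0$.

We remove all three restrictions for quantum memory. We take shells from Ref. 10, path counting from Ref. 4, and the grouping of sites into blocks from percolation theory, where it has already been applied to cluster states.<sup>11</sup> Blocks combined with Ref. 10 would still leave a stretched exponential. The full exponential comes from a new rule for merging holes and a nested measurement schedule, which replace the multiscale decomposition<sup>12</sup> used there. Concatenated codes laid along a path of working donors are another possible route to a threshold,<sup>13</sup> but they do not give a surface code with a check cycle of constant depth.

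Below we state the yield requirement, construct the array and its control sequence, bound the error rate, and return to the implantation process.

## SINGLE ION IMPLANTATION YIELD

We call a site *working* if it meets the criteria of Ref. 2: 1) it has received one ion, 2) the dopant is active, and 3) the donor is placed well enough for control, readout and coupling to working neighbors. Sites of an $L\times L$ array work independently with probability $a$. The other sites are inert, and their positions are known from testing.

In one time step a working donor can idle, be prepared or measured in the $X$ or $Z$ basis, or undergo a CNOT with a working nearest neighbor. Each such operation is a *location*. Noise is local stochastic: any $s$ given locations are all faulty with probability at most $\varepsilon^s$, and faulty locations may act arbitrarily on their qubits. Classical processing is reliable. As usual for a memory, the initial encoding and final decoding are ideal.

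Let $p_c$ be the site percolation threshold of the square lattice. Numerically $p_c\approx0.5927$,<sup>14</sup> and rigorously $p_c<0.68$.<sup>15</sup> We use two standard facts.<sup>16</sup>

- For $a>p_c$, the probability that a path of working sites crosses a $2\ell\times\ell$ rectangle lengthwise tends to 1 as $\ell\to\infty$. The same then holds for squares.
- For $a<p_c$, the number of sites in the working cluster of a given site has an exponentially decaying tail.

**Theorem 1.** *Let $a>p_c$. There are constants $c,\varepsilon_0>0$, depending only on $a$, such that for large $L$ the following holds with probability at least $1-e^{-cL}$ over fabrication. The working donors support a surface code whose check cycle has depth independent of $L$. For all $\varepsilon\le\varepsilon_0$ and $T\ge1$, it stores a qubit for at least $T$ steps with*

$$P_{\rm fail}\le T\,(\varepsilon/\varepsilon_0)^{cL}.\tag{1}$$

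*Layout and decoding take polynomial time.*

Equation (1) has the same form as the bound for a perfect array.<sup>4</sup> The condition on $a$ is sharp.

**Theorem 2.** *Let $a<p_c$. Suppose that after each step each donor is independently replaced by a maximally mixed qubit with probability $\varepsilon>0$. There is a constant $\beta$ such that, with probability tending to 1 over fabrication, every protocol has entanglement fidelity at most $1/2+1/L$ after $L^\beta$ steps. This holds even with perfect gates and unlimited classical communication.*

*Proof.* With probability tending to 1, all clusters have at most $A\ln L$ sites, for some constant $A$. In each step a given cluster is then wholly replaced with probability at least $L^{-A\ln(1/\varepsilon)}$. Take $\beta=1+A\ln(1/\varepsilon)$. Except with probability $L^2e^{-L}\le1/L$, every cluster is wholly replaced at some step.

Condition on such a history of replacements. No gate connects different clusters, so for each classical record the evolution has Kraus operators that are tensor products over clusters. Every factor has rank at most one, since it passes through a complete replacement. The storage channel thus has rank-one Kraus operators and is entanglement breaking.<sup>17</sup> Its entanglement fidelity on a qubit is at most $1/2$. ∎

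The next three sections prove Theorem 1.

## ARRAY INTEGRATION

**Blocks.** Divide the array into an $m\times m$ grid of $\ell\times\ell$ blocks, with $m=2n-1$ as large as possible. The constant $\ell$ is fixed in Lemma 1. Two adjacent blocks form a *domino*. A block is *good* if working paths cross it in both directions and cross each of its dominoes lengthwise. The probability that a block is bad is at most $q(\ell)$, where $q(\ell)\to0$.

In each good block choose a *hub*, a site where a horizontal and a vertical crossing meet. A lengthwise crossing of a domino meets the transverse crossings of both its blocks. Hence the hubs of adjacent good blocks are joined by a working path inside their domino.

Place the distance-$n$ planar code on the grid $1\le i,j\le m$. Data qubits sit at $i+j$ even, $X$ checks at ($i$ even, $j$ odd), and $Z$ checks at ($i$ odd, $j$ even). Each check acts on the data qubits next to it. Hubs hold the data qubits and the check ancillas.

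A data qubit is *lost* if its own block or an adjacent block is bad. Two data qubits are *neighbors* if they share a check. This graph has degree at most 8, and connectedness of sets of data qubits always refers to it.

**Lemma 1.** *For a suitable $\ell=\ell(a)$, with probability at least $1-2m^24^{-n}$, fewer than a quarter of the qubits are lost in every connected set of $n$ or more data qubits.*

*Proof.* A qubit is lost with probability at most $5q$. This event depends only on blocks within Manhattan distance 2. There are at most 25 data positions within distance 4 of a given one, including itself. So any $u$ qubits include $u/25$ whose losses are independent, and all $u$ are lost with probability at most $(5q)^{u/25}$.

In a graph of degree at most 8, at most $(8e)^s$ connected sets of size $s$ contain a given vertex. Each has $2^s$ subsets. The statement therefore fails with probability at most

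$$m^2\sum_{s\ge n}\left[16e\,(5q)^{1/100}\right]^s .$$

Choose $\ell$ so that the bracket is at most $1/4$. ∎

We assume from now on that the array has this property.

**Holes.** Large groups of lost qubits must be treated as one when they lie close together. We therefore discard some intact qubits as well.

**Lemma 2.** *One can find in polynomial time a set $R$ of data qubits, containing all lost qubits, whose connected components ("holes") have two properties.*

*(i) At least half of the qubits in each hole are lost.*

*(ii) A connected set containing two holes, each of size at least $s$, has at least $\sqrt s/4$ qubits outside $R$.*

*Proof.* Give a hole $K$ the cost $\psi(K)=|K|+\sqrt{|K|}$. Start with $R$ equal to the set of lost qubits. Then $\psi(K)$ is at most twice the number of lost qubits in $K$. We maintain this inequality, which implies (i).

Suppose that holes $K,K'$ are joined by a path with $r$ qubits outside $R$, where $4r<\sqrt s$ and $s=\min(|K|,|K'|)$. Add these $r$ qubits to $R$. They fuse with $K$, $K'$ and possibly other holes into one hole. By subadditivity of the square root, its cost exceeds the total cost of the fused holes by at most

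$$r+\sqrt r-\left(\sqrt{|K|}+\sqrt{|K'|}-\sqrt{|K|+|K'|}\right)\le 2r-(2-\sqrt2)\sqrt s<0 .$$

Here we used that the expression in parentheses increases with both sizes. The inequality on $\psi$ is thus preserved.

Each step is found by a shortest path search and reduces the number of holes. When no step is possible, (ii) holds. ∎

By Lemma 1 and (i), every hole has fewer than $n$ qubits. We also have:

*(iii) A connected set that meets two opposite sides of the grid has more than $n/2$ qubits outside $R$.*

Such a set has at least $n$ qubits, because neighbors differ by at most 2 in each coordinate. Enlarge it by all holes that it meets, which adds nothing outside $R$. Fewer than a quarter of its qubits are lost, so by (i) fewer than half lie in $R$. This proves (iii).

## CONTROL SEQUENCE

**Schedule.** A hole has *level* $k\ge1$ if $4^{k-1}\le|K|<4^k$. Let $\kappa$ be the least integer with $4^\kappa\ge n$. All levels are at most $\kappa$, and $4^\kappa<4n$.

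We run rounds $t=0,\dots,M-1$, where $M$ is a multiple of $2\cdot4^\kappa$. A hole of level $k$ is in its *$X$ phase* when $\lfloor t/4^k\rfloor$ is even, and in its *$Z$ phase* otherwise. Each level thus reads its own binary digit of a common clock.

The qubits of a check are mutual neighbors, so a check touches at most one hole. In each round we measure:

1) every check that touches no hole, and

2) every check that touches a hole and matches its phase, restricted to the qubits outside $R$.

An empty restriction, or a check that is not measured, is recorded as $+1$. No measured $X$ check shares a qubit of $R$ with a measured $Z$ check, so the measured operators commute.

**Circuit.** A check with a nonempty restriction lies in a good block, and so do its remaining qubits. Its ancilla is prepared at the hub. For each of its qubits in turn, the ancilla is swapped along the connecting path, performs a CNOT, and is swapped back. It is measured at the end of the round.

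We do this in eight stages, one for each direction and check type. The dominoes used in one stage are disjoint. A round has depth $O(\ell^2)$, and each ideal stage acts as the identity on all donors other than the hubs.

**Reduction to Pauli errors.** For the analysis, place fictitious noiseless qubits on $R$ and start in a code state of the complete code. Replace the qubits of each hole by $|+\rangle$ states when its $X$ phase begins, and by $|0\rangle$ states when its $Z$ phase begins. Measuring a restricted check is then the same as measuring the complete check. The fictitious qubits stay in their product state throughout the phase, so they have no effect on the real device. The final ideal decoding supplies fresh qubits on $R$ and measures all checks without error. We call this round $M$.

Expand the Kraus operators of all replacements and all faults in Pauli operators. In each term, the data are in a code state with a Pauli error, and the outcomes are deterministic. If the decoder corrects every term, then by linearity it restores the stored state exactly. It therefore suffices to treat arbitrary Pauli errors at the faulty locations, together with arbitrary Pauli errors on each level-$k$ hole just before the rounds divisible by $4^k$.

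We describe the correction of $Z$ errors. The $X$ errors are treated by exchanging the check types, the phases, and rows with columns.

## ERROR CORRECTION

**The space-time graph.** Add *terminals* at $(0,j)$ and $(m+1,j)$ for odd $j$. Each data qubit is now an edge between two vertices, which are $X$ checks or terminals. Take a copy of this graph for each layer $t=0,\dots,M$. A *horizontal* edge in layer $t$ represents a $Z$ error between rounds $t-1$ and $t$. For each check $v$, a *vertical* edge from $(v,t)$ to $(v,t+1)$ represents a wrong record in round $t$. All degrees are at most 6.

Let $E$ be the set of errors. The product of the records of $v$ in rounds $t-1$ and $t$ gives the parity of the degree of $E$ at $(v,t)$. The record for round $-1$ is taken as $+1$.

Propagate a Pauli fault to the end of its round. It spreads by at most one block per stage. Errors left on donors other than hubs never reach the data. A location can therefore affect at most $b$ edges, where $b$ is an absolute constant. An edge can be affected by at most $B=O(\ell^4)$ locations.

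Let $\hat E$ be the set of edges that the faulty locations can affect. For a given set $S$ of edges to lie in $\hat E$, at least $u=\lceil|S|/b\rceil$ of at most $B|S|$ locations must be faulty. Hence, provided $eBb\varepsilon\le1$,

$$\Pr(S\subseteq\hat E)\le\binom{B|S|}{u}\varepsilon^u\le\eta^{|S|},\qquad \eta=(eBb\,\varepsilon)^{1/b}.\tag{2}$$

**Shells.** For a hole $K$ of level $k$, let $V(K)$ be the set of endpoints of its qubits. Its *shells* are the sets

$$V(K)\times\{t:\ (2j-1)4^k\le t\le 2j\,4^k,\ \ 0\le t\le M\},\qquad j=0,1,\dots,M/(2\cdot4^k).$$

Different shells are disjoint. Every error due to a replacement or to an unmeasured check is an edge with both ends in one shell.

Each shell induces a connected subgraph. Indeed, two neighboring qubits of $K$ either share an endpoint or are opposite sides of a plaquette. In the second case another side of the plaquette joins their endpoints. Consecutive layers are joined by vertical edges.

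Contract each shell to a node, delete loops, and keep parallel edges. Call the resulting graph $G$. A shell has the level of its hole, and all other nodes have level 0. A shell of level $k$ contains at most $2\cdot4^k(4^k+1)\le64^k$ vertices. Thus

$$\text{a node of level }k\text{ has degree at most }6\cdot64^k.\tag{3}$$

A node is a *left* or *right boundary node* if it contains a terminal on that side. No node is both, since holes have fewer than $n$ qubits. A *crossing* is a self-avoiding path in $G$ from a left to a right boundary node with no boundary node in between.

**Decoder.** Let $E_1$ consist of the edges of $E$ that survive in $G$. Then $E_1\subseteq\hat E$. The records determine the degree parity of $E_1$ at every node other than the boundary nodes.

By minimum-weight matching, find a smallest edge set $C$ in $G$ with these parities. Extend it by edges inside shells to a set $C'$ with the observed parity at every check vertex. This is possible because shells are connected, and a shell containing a terminal can absorb an odd parity there. Apply $Z$ to the qubit of each horizontal edge of $C'$.

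The residual error commutes with all checks. It is a stabilizer unless the symmetric difference $E\triangle C'$ has an odd number of edges at left terminals. In that case some component of $E\triangle C'$ contains terminals on both sides, so $E_1\triangle C$ contains a crossing $\gamma$.

The set $C\triangle\gamma$ also has the required parities. By minimality of $C$, at most half of $\gamma$ lies in $C$. Therefore *failure implies that some crossing has at least half of its edges in $\hat E$.*

**Counting crossings.** The difficulty is that the degrees in $G$ are unbounded. The next lemma shows that their geometric mean along a long crossing is bounded.

**Lemma 3.** *A crossing with $N$ edges has $N>n/2$, and the levels of its nodes sum to at most $\kappa+8N$.*

*Proof.* The *footprint* of a segment of the crossing consists of the qubits of its horizontal edges and the holes whose shells it visits. The footprint is connected, for three reasons: qubits at a common check are neighbors, a vertical edge does not change the check, and every check in $V(K)$ acts on a qubit of $K$. Each footprint qubit outside $R$ comes from an edge of the segment. The footprint of the whole crossing meets the left and right sides of the grid, so (iii) gives $N>n/2$.

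Fix $k\ge1$, and consider two consecutive visits to nodes of level at least $k$. We claim that the segment between them has at least $2^{k-3}$ edges.

If the two shells belong to different holes, both holes have size at least $4^{k-1}$. The claim then follows from (ii).

Otherwise they are distinct shells of one hole, of level $h\ge k$. A complete $X$ phase of that hole lies between them. It consists of $4^h$ consecutive rounds, starting at a multiple of $4^h$. In exactly $4^h/2^{k-1}\ge2^{k+1}$ of these rounds, the binary digits of $t$ with weights $4,4^2,\dots,4^{k-1}$ all vanish. In such a round all holes of level below $k$ are in their $X$ phase, so none of their shells contains both layers $t$ and $t+1$. The interior of the segment visits only nodes of level below $k$. The segment must therefore use a vertical edge of $G$ for each such round. This proves the claim.

The crossing thus has at most $1+2^{3-k}N$ nodes of level at least $k$. Summing over $k=1,\dots,\kappa$ gives the lemma. ∎

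By (3) and Lemma 3, the product of the degrees of the first $N$ nodes of a crossing with $N$ edges is at most

$$6^N\,64^{\kappa+8N}\le(4n)^3\,2^{51N}.$$

A simple random walk from a given node follows such a crossing with probability equal to the inverse of that product. Different crossings of length $N$ correspond to mutually exclusive events. Hence at most $(4n)^32^{51N}$ of them start at that node.

There are at most $n(M+1)$ starting nodes. By (2), a given crossing has at least half of its edges in $\hat E$ with probability at most $2^N\eta^{N/2}$. Including both error types,

$$P_{\rm fail}\le2n(M+1)(4n)^3\sum_{N>n/2}\left(2^{52}\sqrt\eta\right)^N .$$

Set $\varepsilon_0=2^{-108b}/(eBb)$. Then $2^{52}\sqrt\eta=\tfrac14(\varepsilon/\varepsilon_0)^{1/(2b)}$, and for $\varepsilon\le\varepsilon_0$,

$$P_{\rm fail}\le171\,n^4(M+1)\,2^{-n}\,(\varepsilon/\varepsilon_0)^{n/(4b)} .$$

Take the least admissible $M\ge T$, so that $M+1\le9nT$. For large $L$ we have $n\ge L/(4\ell)$, and the factor $2^{-n}$ absorbs the polynomial in $n$. This gives (1) with $c=1/(16b\ell)$. The exceptional probability in Lemma 1 is also below $e^{-cL}$ for large $L$. Theorem 1 follows. ∎

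## PROCESS WINDOW

Write $a=a_1a_2a_3$, where the factors are the successive conditional probabilities of delivery, activation and adequate placement. As an illustration, combine $a_1=0.998$ from Ref. 3 with the 60 keV value $a_2=0.80$ from Ref. 2. Theorem 1 then applies whenever $a_3\ge0.86$. With the numerical value of $p_c$, $a_3\ge0.75$ is enough.

The theorem also sets a budget for segregation. Assume that a dopant starts at depth $z$, diffuses without drift, and can be lost only at the interface. Let $\theta=\int D\,dt$ be its diffusivity integrated over the anneal. By the reflection principle, it never reaches the interface with probability $\operatorname{erf}(z/2\sqrt\theta)$. This is a lower bound on its survival for any density of interface traps.

If other losses are negligible, $z\ge1.41\sqrt\theta$ gives a yield above the rigorous bound on $p_c$, and $z\ge1.18\sqrt\theta$ gives a yield above the numerical value. Guaranteeing 95% yield in the same way requires $z\ge2.77\sqrt\theta$. At fixed depth, the allowed $\theta$ is therefore about four to five times larger.

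Lower yields, such as those reported at 15 keV, can be offset by longer-range coupling, for example by electron shuttling.

**Corollary.** *Suppose that working donors up to $2w-1$ sites apart in each coordinate can be coupled, with the same noise model. Then the conclusion of Theorem 1 holds whenever $1-(1-a)^{w^2}>p_c$. In particular, every positive yield suffices for some finite range.*

*Proof.* Divide the array into $w\times w$ cells, and select one working donor in each cell that has one. Cells are occupied independently with probability $1-(1-a)^{w^2}$. Selected donors in adjacent cells are within range. Apply Theorem 1 to the cells. ∎

For $w=2$, a yield of 25% is enough, since $1-0.75^4>0.68$. An implant with no ion detection, a mean of one ion per site and 80% activation gives $0.8/e\approx29\%$ before placement losses.

## CONCLUSIONS

For independent site failures and nearest-neighbor coupling, the yield requirement for a scalable donor memory is set by percolation. Above about 59.3% yield, a surface code suppresses circuit-level errors exponentially in the linear size of the array, so missing donors cost only a constant factor in area. Below that yield, the lifetime is at most polynomial for every protocol. A finite coupling range brings any positive yield above the threshold.

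Several issues remain. We have treated storage only, whereas Ref. 10 also discusses logical gates, and we have not treated $a=p_c$. The proved noise threshold is extremely small. It scales as $\ell^{-4}$, and the block size $\ell$ grows as $a$ approaches $p_c$. The constants establish the scaling law and are not design values. Practical overheads at realistic yields will have to be found by simulation and experiment.
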